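# Mini-Batch Momentum Beyond Least Squares

Claude

*Autonomous unpublished manuscript*

### Acceleration and Batch Size Saturation for Generalized Linear Models

**Abstract.** On least squares, stochastic gradient descent with heavy-ball momentum (SGD+M) accelerates once the batch fraction $\zeta$ exceeds the implicit conditioning ratio (ICR). On general smooth strongly convex functions it does not accelerate, even with exact gradients. We study what happens for generalized linear models, with constant parameters and no change to the algorithm. Let $\kappa$ and $\bar\kappa$ be the condition number and the average condition number. For every data set, and every convex loss whose second derivative has bounded variation, SGD+M approaches its noise floor from any starting point on the time scale $O(\kappa^{3/4}+\bar\kappa/\zeta)$. This covers the logistic, Huber and squared hinge losses. The exponent $3/4$ is optimal, already for logistic regression in the plane. For sub-Gaussian data, arbitrary labels and analytic losses such as the logistic and softmax losses, the time scale from bounded initial error improves to $\widetilde O(\sqrt\kappa+\bar\kappa/\zeta)$. Thus SGD+M accelerates fully above the same ICR as on least squares. All bounds are non-asymptotic, and their constants do not depend on the dimension.

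---

SGD+M is a default training algorithm. Its success is usually explained by saying that, with large batches, it inherits the acceleration of the heavy-ball method (Polyak, 1964; Sutskever et al., 2013; Kidambi et al., 2018). Lee, Cheng, Paquette and Paquette (2022) made this precise for high-dimensional least squares. There, tuned SGD+M needs on the order of $\sqrt\kappa+\bar\kappa/\zeta$ iterations to reduce the error by a constant factor. Acceleration is complete, and larger batches stop helping, when $\zeta$ reaches $\mathrm{ICR}=\bar\kappa/\sqrt\kappa$.

For a non-quadratic loss there may be no acceleration to inherit. Goujaud, Taylor and Dieuleveut (2025) proved that on the class of smooth strongly convex functions, every constant tuning of the heavy-ball method either cycles or needs order $\kappa$ iterations. We know of no published global accelerated rate for constant-parameter SGD+M even on logistic regression.

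In this paper we prove such rates for generalized linear models (GLMs), and we show that the answer depends on the data.

| Problem | Time scale | Linear gain in $\zeta$ lasts until |
|---|---|---|
| Least squares (Lee et al.) | $\sqrt\kappa+\bar\kappa/\zeta$ | $\bar\kappa/\sqrt\kappa$ |
| Smooth strongly convex, full batch (Goujaud et al.) | $\kappa$ | |
| GLM, any data (Theorems 1 and 2) | $\kappa^{3/4}+\bar\kappa/\zeta$ | $\bar\kappa/\kappa^{3/4}$ |
| GLM, analytic loss, sub-Gaussian data (Theorem 4) | $\sqrt\kappa+\bar\kappa/\zeta$, up to logarithms | $\bar\kappa/\sqrt\kappa$, up to logarithms |

The proofs are energy balances. With momentum near $1$, SGD+M is a weakly damped Verlet integrator with a dimensionless step $h$. Damping removes a fraction of order $h/\sqrt\kappa$ of the energy in each iteration. For a general smooth function, discretization can add a fraction $h^2$, which forces $h\lesssim\kappa^{-1/2}$ and destroys acceleration.

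We show that for a GLM it adds only $h^3$ on average, whatever the data. For an analytic loss it adds an exponentially small amount, except through a few samples whose predictions move quickly. On random data these samples contribute no more than the sampling noise does, up to logarithms. This is why the ICR reappears.

**Related work.** For quadratics, non-asymptotic acceleration of mini-batch SGD+M was proved by Bollapragada et al. (2025) and, with much smaller batches, by Garg and Dereziński (2026). Morwani et al. (2026) give lower bounds as a function of the batch size. Without momentum, the batch fraction saturates near $\bar\kappa/\kappa$ (Ma et al., 2018). Nesterov-type methods have accelerated mini-batch rates on general smooth convex problems (Lan, 2012; Woodworth and Srebro, 2021). Our subject is the plain heavy-ball update.

Beyond quadratics, the deterministic method accelerates locally (Polyak, 1964; Kassing and Weissmann, 2024), and Muehlebach and Jordan (2021) study it through a modified energy. The closest work is that of Orvieto (2026). He uses Verlet energies to prove accelerated bounds for the deterministic method, started in a fixed ball, under bounds on higher derivatives. With a Lipschitz Hessian his bound is $O(\kappa^{3/4})$.

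Derivative bounds do not give our results, even at full batch. The Huber and squared hinge losses have discontinuous Hessians. For the logistic loss, one sample contributes order $\|a_i\|^p/n$ to the $p$-th derivative of the objective. For standard Gaussian data in dimension $d$ this is $d^{p/2}/n$, which diverges when $n\asymp d$ and $p\ge3$.

Exponentially accurate modified energies are classical (Benettin and Giorgilli, 1994), and building them from finite differences of an orbit goes back to Skeel and Hardy (2001) and Gelfreich and Vieiro (2018). We claim no novelty for that idea. The new ingredients here are the bounded-variation corrector of Section 2, the control of fast samples through the data, and the treatment of sampling noise. Our lower bound adapts the rotating cycles of Goujaud et al. (2025).

## 1 Setting

Let $A\in\mathbb R^{n\times d}$, $n\ge2$, have rows $a_i^\top$, and let $\lambda\ge0$. We minimize

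$$f(x)=\frac1n\sum_{i=1}^n\ell_i(a_i^\top x)+\frac\lambda2\|x\|^2. \tag{1}$$

The labels are part of the functions $\ell_i$. Fix numbers $L\ge\|A\|^2/n+\lambda$ and $R\ge\max_i\|a_i\|$, where $\|A\|$ is the operator norm.

At each iteration SGD+M draws an independent uniform subset $B_t\subseteq\{1,\dots,n\}$ of size $\beta=\zeta n$ and sets

$$x_{t+1}=x_t-\gamma g_t+\Delta(x_t-x_{t-1}),\qquad g_t=\frac1\beta\sum_{i\in B_t}\ell_i'(a_i^\top x_t)\,a_i+\lambda x_t. \tag{2}$$

**Assumption 1 (Convexity and growth).** Each $\ell_i$ is convex with a $1$-Lipschitz derivative, and $f$ attains its minimum $f_*$ at $x_*$. For some $\mu\in(0,L]$ and $\bar{\mathcal E}\in(0,\infty]$,

$$f(x)-f_*\ge\tfrac\mu2\|x-x_*\|^2\quad\text{whenever}\quad f(x)-f_*\le2\bar{\mathcal E}.$$

If $\lambda>0$, the growth condition holds with $\mu=\lambda$ and every $\bar{\mathcal E}$. We define

$$\kappa=\frac L\mu,\qquad\bar\kappa=\frac{R^2}{n\mu},\qquad\mathrm{ICR}=\frac{\bar\kappa}{\sqrt\kappa},\qquad\sigma^2=\frac{1-\zeta}{\beta}\cdot\frac1n\sum_{i=1}^n\ell_i'(a_i^\top x_*)^2\|a_i\|^2.$$

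For least squares with rows of equal norm, the first three quantities are those of Lee et al. (2022). The noise level $\sigma^2$ vanishes at full batch and under interpolation.

The *energy* of a position $x$ and a velocity $v$ is

$$\mathcal E(x,v)=f(x)-f_*+\frac{\|v\|^2}{2\gamma}.$$

We write $\mathcal E_t=\mathcal E(x_t,x_t-x_{t-1})$. With the usual start $x_{-1}=x_0$, we have $\mathcal E_0=f(x_0)-f_*$.

All upper bounds use one family of tunings, indexed by a time scale $\tau$:

$$\Delta=1-\frac1\tau,\qquad\gamma=\frac{16}{\mu\tau^2}. \tag{3}$$

The letters $C$ and $c$ denote positive absolute constants, and $K=5+\lceil\log\kappa\rceil$.

### 1.1 Losses and data

Each theorem uses only some of the following assumptions.

**Assumption 2 (Bounded variation).** Each $\ell_i'$ is a primitive of a function $\ell_i''$ with total variation at most $\mathcal V$, where $\mathcal V\ge1$.

Under Assumption 1, this holds with $\mathcal V=2$ whenever $\ell_i''$ is unimodal. The squared, logistic, Huber and squared hinge losses are examples.

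**Assumption 3 (Analyticity).** Each $\ell_i''$ extends holomorphically to the strip $|\operatorname{Im}z|<1$, with modulus at most $1$.

The squared loss satisfies this. So does the logistic loss $\ell(z)=\log(1+e^{-z})$, because $\ell''(z)=1/(4\cosh^2(z/2))$.

**Assumption 4 (Sub-Gaussian data).** The rows are independent, and for some nonzero $\Sigma\succeq0$,

$$\mathbb E\cosh\langle\theta,a_i\rangle\le\exp(\theta^\top\Sigma\theta/2)\quad\text{for all }\theta\in\mathbb R^d\text{ and all }i.$$

The main example is $a_i\sim N(0,\Sigma)$. The rows need not be centered or orthogonally invariant. The losses may depend on the data in any way.

## 2 Acceleration of SGD+M on arbitrary data

Our first result assumes nothing about $A$ or the starting point.

**Theorem 1 (Acceleration on every data set).** *Suppose Assumption 1 holds with $\bar{\mathcal E}=\infty$, and Assumption 2 holds. Use the tuning (3) with*

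$$\tau\ge C\Big(\sqrt{\mathcal V}\,\kappa^{3/4}+\frac{(1-\zeta)\bar\kappa}{\zeta}\Big).$$

*Then for all $x_0,x_{-1}$ and all $t\ge0$,*

$$\mathbb E f(x_t)-f_*\le3e^{-t/(6\tau)}\mathcal E_0+\frac{C\sigma^2}{\mu\tau}.$$

A sample creates discretization error only while its prediction $a_i^\top x_t$ crosses a region where $\ell_i''$ changes. To cross that region again it must turn around, and turning is slow.

We record this in a modified energy. Let $\Lambda_i(r)\in[0,\mathcal V]$ be the variation of $\ell_i''$ on $(-\infty,r]$, and set

$$\mathcal H(x,v)=\mathcal E(x,v)-\frac12\langle\nabla f(x),v\rangle-\frac1{8n}\sum_{i=1}^n\Lambda_i(a_i^\top x)\,(a_i^\top v)\,|a_i^\top v|. \tag{4}$$

The first two terms form the classical quantity that the undamped method conserves on quadratics. The last term absorbs the error made at each crossing.

The exponent $3/4$ cannot be improved, even for an analytic loss. For $\kappa,R\ge1$, let $\mathcal C(\kappa,R)$ be the class of problems (1) with

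$$d=2,\quad\ell_i(r)=\log(1+e^{-r}),\quad\lambda=1/\kappa,\quad\|A\|^2/n+\lambda\le1,\quad\max_i\|a_i\|\le R.$$

**Theorem 2 (Lower bound for logistic regression).** *Let $\zeta=1$, and fix any $\gamma>0$, $\Delta\in[0,1)$ and $\tau\ge1$. Suppose that for each $f\in\mathcal C(\kappa,R)$ there is $C_f<\infty$ such that*

$$f(x_t)-f_*\le C_f\,\mathcal E_0\,e^{-t/\tau}$$

*for all $t\ge0$ and all $x_0,x_{-1}$ with $\mathcal E_0\le1$. Then*

$$\tau\ge c\min\{\kappa^{3/4},\,R\sqrt\kappa\}.$$

Thus the best constant tuning of the heavy-ball method for logistic regression on unrestricted data has time scale $\Theta(\kappa^{3/4})$. The proof shows that a faster tuning has a periodic orbit, driven by a few samples of large norm.

## 3 Full acceleration on delocalized data

To measure the influence of such samples, define the *tail energy* of the data at level $b>0$:

$$\eta_A(b)=\sup_{\|p\|=1}\frac1n\sum_{i=1}^n\big(|a_i^\top p|-b\big)_+^2.$$

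It is at most $\|A\|^2/n$, and it vanishes for $b\ge R$.

**Theorem 3 (Analytic losses).** *Suppose Assumptions 1 and 3 hold and $\mathcal E_0\le\bar{\mathcal E}<\infty$. Let $\vartheta=\inf\{t:\mathcal E_t>\bar{\mathcal E}\}$. Use the tuning (3), where for some $b>0$*

$$\tau\ge C\Big(K\sqrt{\frac{L+b^2\bar{\mathcal E}}{\mu}}+\frac{K\eta_A(b)}{\mu}+\frac{(1-\zeta)\bar\kappa}{\zeta}\Big).$$

*Then for all $t\ge0$,*

$$\mathbb E\big[\mathcal E_t\mathbf 1_{\vartheta>t}\big]\le3e^{-t/(6\tau)}\mathcal E_0+\frac{C\sigma^2}{\mu\tau},\qquad\Pr(\vartheta\le t)\le\frac1{\bar{\mathcal E}}\Big(3\mathcal E_0+\frac t\tau\cdot\frac{C\sigma^2}{\mu\tau}\Big). \tag{5}$$

At full batch the iterates are deterministic, so $\bar{\mathcal E}>3\mathcal E_0$ implies $\vartheta=\infty$. Taking $b=R$ and $\bar{\mathcal E}=4$ gives the time scale $O(KR\sqrt\kappa)$ on $\mathcal C(\kappa,R)$. Hence Theorem 2 is sharp for every $R$, up to one logarithm.

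In high dimension $R^2$ is much larger than $L$. For random data one can take $b^2$ of order $KL$ instead.

**Theorem 4 (Random data).** *Suppose Assumption 4 holds, and set*

$$L=\lambda+80\|\Sigma\|+\frac{8\operatorname{tr}\Sigma}{n},\qquad R^2=8\operatorname{tr}\Sigma+80\|\Sigma\|\log(en).$$

*With probability at least $1-1/n$ over the data, these are valid choices of $L$ and $R$, and the following holds. For all losses satisfying Assumptions 1 and 3, and all starting points with $\mathcal E_0\le\bar{\mathcal E}<\infty$, the bounds (5) hold for the tuning (3) whenever*

$$\tau\ge C\Big(K^{3/2}\sqrt{(1+\bar{\mathcal E})\kappa}+K^2\bar\kappa+\frac{\bar\kappa}{\zeta}\Big).$$

**Remark 1 (Several classes).** Theorems 3 and 4 also hold for a matrix parameter $X\in\mathbb R^{q\times d}$ with the Frobenius norm and convex losses $\ell_i(Xa_i)$. The requirement is that $\nabla^2\ell_i$ extends holomorphically to $\|\operatorname{Im}z\|<1$ with operator norm at most $1$. The constants do not depend on $q$. The softmax cross-entropy divided by $6$ qualifies; see Appendix D.

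## 4 Performance of SGD+M: batch size saturation

Logistic regression started at $x_0=x_{-1}=0$ has $\mathcal E_0\le\log2$. The next statement therefore applies to it from the standard start.

**Corollary 1 (Iteration complexity).** *Work on the event of Theorem 4. Suppose Assumptions 1 and 3 hold with $\bar{\mathcal E}=100$, and $\mathcal E_0\le1$. For $\epsilon\in(0,1]$, use the tuning (3) with*

$$\tau=C\Big(K^2\sqrt\kappa+K^2\bar\kappa+\frac{\bar\kappa}{\zeta}+\frac{\sigma^2}{\mu\epsilon}\Big).$$

*Then at $t=\lceil6\tau\log(200/\epsilon)\rceil$ we have $f(x_t)-f_*\le\epsilon$ with probability at least $0.9$.*

The last term is the usual cost of averaging the noise at the optimum. The other terms give two regimes.

**Large batch ($\zeta\ge\mathrm{ICR}$).** Here $\bar\kappa\le\bar\kappa/\zeta\le\sqrt\kappa$, so the time scale is $O(K^2\sqrt\kappa)$ for every such $\zeta$. Up to logarithms, SGD+M is as fast as the full-batch heavy-ball method is on a quadratic.

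**Small batch ($\zeta\le\mathrm{ICR}$).** The time scale is $O(K^2\bar\kappa/\zeta)$. It is $O(\bar\kappa/\zeta)$, with no logarithm, once $\zeta\le\min\{1,\mathrm{ICR}\}/K^2$. Each constant-factor decrease then uses $O(R^2/\mu)$ sample gradients, as in the bound for single-sample SGD. For the squared loss, Lee et al. (2022, Proposition 6) prove a matching lower bound of order $\bar\kappa/\zeta$ in their high-dimensional model.

**Arbitrary data.** By Theorem 1, the time scale $O(\bar\kappa/\zeta)$ persists up to $\zeta\asymp\bar\kappa/\kappa^{3/4}$. This exceeds the saturation point of SGD without momentum by a factor $\kappa^{1/4}$, on every data set.

## 5 Conclusion and future work

Unmodified SGD+M accelerates on generalized linear models. The optimal exponent of $\kappa$ is $3/4$ on worst-case data. For analytic losses on random data it is $1/2$, up to logarithms, once the batch fraction exceeds the ICR.

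Several questions remain. When $\mathrm{ICR}\gg1$, we do not know whether the full-batch method reaches the time scale $\sqrt\kappa$ on random data. We also do not know whether the ICR suffices for non-analytic losses such as the Huber loss. Finally, the periodic orbits in Theorem 2 start with nonzero momentum, as do those of Goujaud et al., and a version started from rest would be of interest.

## References

- G. Benettin and A. Giorgilli. On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms. *J. Stat. Phys.*, 1994.
- R. Bollapragada, T. Chen and R. Ward. On the fast convergence of minibatch heavy ball momentum. *IMA J. Numer. Anal.*, 2025.
- S. Garg and M. Dereziński. Perfect parallelization in mini-batch SGD with classical momentum acceleration. arXiv:2605.18609, 2026.
- V. Gelfreich and A. Vieiro. Interpolating vector fields for near identity maps and averaging. *Nonlinearity*, 2018.
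- B. Goujaud, A. Taylor and A. Dieuleveut. Provable non-accelerations of the heavy-ball method. *Math. Program.*, 2025. arXiv:2307.11291.
- D. Hsu, S. Kakade and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.*, 2012.
- S. Kassing and S. Weissmann. Polyak's heavy ball method achieves accelerated local rate of convergence under Polyak–Łojasiewicz inequality. arXiv:2410.16849, 2024.
- R. Kidambi, P. Netrapalli, P. Jain and S. Kakade. On the insufficiency of existing momentum schemes for stochastic optimization. *ICLR*, 2018.
- G. Lan. An optimal method for stochastic composite optimization. *Math. Program.*, 2012.
- K. Lee, A. N. Cheng, E. Paquette and C. Paquette. Trajectory of mini-batch momentum: batch size saturation and convergence in high dimensions. arXiv:2206.01029, 2022.
- S. Ma, R. Bassily and M. Belkin. The power of interpolation: understanding the effectiveness of SGD in modern over-parametrized learning. *ICML*, 2018.
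- D. Morwani, A. Meterez, P. Nair and S. Kakade. Compute efficiency and serial runtime tradeoffs for stochastic momentum methods. arXiv:2606.19179, 2026.
- M. Muehlebach and M. I. Jordan. Optimization with momentum: dynamical, control-theoretic, and symplectic perspectives. *JMLR*, 2021.
- A. Orvieto. Heavy-ball acceleration beyond quadratics via Verlet energies. arXiv:2612.10227, 2026.
- B. T. Polyak. Some methods of speeding up the convergence of iteration methods. *USSR Comput. Math. Math. Phys.*, 1964.
- R. D. Skeel and D. J. Hardy. Practical construction of modified Hamiltonians. *SIAM J. Sci. Comput.*, 2001.
- I. Sutskever, J. Martens, G. Dahl and G. Hinton. On the importance of initialization and momentum in deep learning. *ICML*, 2013.
- B. Woodworth and N. Srebro. An even more optimal stochastic optimization algorithm: minibatching and interpolation learning. *NeurIPS*, 2021.

---

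# Appendix

The appendix has five parts.

1. Appendix A turns a modified energy into a convergence rate.
2. Appendix B proves Theorem 1.
3. Appendix C constructs a modified energy for nearly analytic functions.
4. Appendix D proves Theorems 3 and 4, Remark 1 and Corollary 1.
5. Appendix E proves Theorem 2.

**Notation.** We write $X\lesssim Y$ for $X\le CY$. In Appendices A to D we use the tuning (3) and put

$$h=\sqrt{\gamma L},\qquad\alpha=1-\Delta=\frac1\tau=\frac{\sqrt{\gamma\mu}}4=\frac h{4\sqrt\kappa}.$$

For a state $(x,v)$, let $\mathcal E=\mathcal E(x,v)$ and $u=\sqrt{\gamma\mathcal E}$. One step of SGD+M sends $(x,v)$ to

$$v^+=\bar v+\xi,\qquad x^+=x+v^+,\qquad\text{where}\quad\bar v=v-\gamma\nabla f(x)-\alpha v,$$

and $\xi=-\gamma(g-\nabla f(x))$ has mean zero. Smoothness gives $\|\nabla f\|^2\le2L(f-f_*)$, so

$$\|v\|\le\sqrt2\,u,\qquad\gamma\|\nabla f(x)\|\le\sqrt2\,hu,\qquad\|\bar v-v\|\le2hu,\qquad Lu^2=h^2\mathcal E. \tag{6}$$

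## A From a modified energy to a convergence rate

**Lemma 1 (Sampling noise).** *Under Assumption 1,*

$$\mathbb E\|\xi\|^2\le8\gamma^2\Big(\frac{(1-\zeta)\bar\kappa}{\zeta}\,\mu\,\big(f(x)-f_*\big)+\sigma^2\Big).$$

*Proof.* The variance formula for sampling without replacement gives

$$\mathbb E\|g-\nabla f(x)\|^2\le\frac{2(1-\zeta)}\beta\cdot\frac1n\sum_i\ell_i'(a_i^\top x)^2\|a_i\|^2.$$

Let $D_i$ be the Bregman divergence of $\ell_i$ at $a_i^\top x$ from $a_i^\top x_*$. Since $\ell_i$ is convex and $1$-smooth,

$$\ell_i'(a_i^\top x)^2\le2\ell_i'(a_i^\top x_*)^2+4D_i.$$

Since $\nabla f(x_*)=0$, we have $\frac1n\sum_iD_i\le f(x)-f_*$. Finally, $R^2/\beta=\mu\bar\kappa/\zeta$. ∎

**Definition 1.** A function $\mathcal H(x,v)$ is a *modified energy below $\bar{\mathcal E}$* if it has the following two properties.

- **(H1)** At every state, $|\mathcal H-\mathcal E|\le\mathcal E/8$.
- **(H2)** At every state with $\mathcal E\le\bar{\mathcal E}$,
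$$\mathbb E\,\mathcal H(x^+,v^+)-\mathcal H(x,v)\le-\frac\alpha\gamma\|v\|^2+\frac\alpha{16}\mathcal E+\frac C\gamma\mathbb E\|\xi\|^2.$$

**Proposition 1.** *Suppose Assumption 1 holds, $\mathcal E_0\le\bar{\mathcal E}$, and a modified energy below $\bar{\mathcal E}$ exists. If $\tau\ge C(\sqrt\kappa+(1-\zeta)\bar\kappa/\zeta)$, then (5) holds. When $\bar{\mathcal E}=\infty$, this is read with $\vartheta=\infty$.*

*Proof.* Write $v_t=x_t-x_{t-1}$ and

$$\Phi_t=\mathcal H(x_t,v_t)+\frac\alpha{2\gamma}\langle x_{t-1}-x_*,v_t\rangle.$$

We first compare $\Phi_t$ with $\mathcal E_t$. Smoothness and $h\le1/2$ give

$$f(x_{t-1})-f_*\le(1+h+h^2)\mathcal E_t\le2\mathcal E_t.$$

For $t\le\vartheta$, the growth condition applies at $x_{t-1}$. For $t=0$ this follows from the last display, and for $t\ge1$ from $\mathcal E_{t-1}\le\bar{\mathcal E}$. Hence $\|x_{t-1}-x_*\|^2\le4\mathcal E_t/\mu$, and the second term of $\Phi_t$ has modulus at most $\sqrt2\,\mathcal E_t/4$. With (H1),

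$$\tfrac12\mathcal E_t\le\Phi_t\le\tfrac32\mathcal E_t\qquad(t\le\vartheta).$$

Now let $t<\vartheta$, and put $F=f(x_t)-f_*$ and $T=\|v_t\|^2/(2\gamma)$. The conditional mean increment of the second term of $\Phi_t$ is

$$\frac\alpha{2\gamma}\Big(\|v_t\|^2-\gamma\langle x_t-x_*,\nabla f(x_t)\rangle-\alpha\langle x_t-x_*,v_t\rangle\Big)\le\alpha T-\frac\alpha2F+\frac\alpha4\sqrt{FT}.$$

Here we used convexity and the growth condition. By Lemma 1 and the choice of $\tau$, the last term of (H2) is at most $\alpha\mathcal E_t/16+C\gamma\sigma^2$. Adding (H2) and using $\sqrt{FT}\le\mathcal E_t/2$ gives

$$\mathbb E[\Phi_{t+1}\mid x_t,v_t]\le\Phi_t-\frac\alpha4\mathcal E_t+C\gamma\sigma^2\le\Big(1-\frac\alpha6\Big)\Phi_t+C\gamma\sigma^2.$$

Since $\Phi_{t+1}\ge0$ on $\{\vartheta>t\}$, this recursion passes to $\mathbb E[\Phi_t\mathbf 1_{\vartheta>t}]$. Iterating it gives the first bound in (5).

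It also gives $\mathbb E\Phi_{t\wedge\vartheta}\le\Phi_0+Ct\gamma\sigma^2$. As $\Phi_\vartheta\ge\bar{\mathcal E}/2$, Markov's inequality gives the second bound. ∎

## B Proof of Theorem 1

The hypothesis on $\tau$ makes $\mathcal Vh^2\sqrt\kappa=16\mathcal V\kappa^{3/2}/\tau^2$ smaller than any prescribed absolute constant. By Proposition 1, it suffices to show that (4) is a modified energy below $\infty$.

By (6), $|\mathcal H-\mathcal E|\lesssim(h+\mathcal Vh^2)\mathcal E$. This gives (H1).

For (H2), put $s(w)=w|w|$. Let $r^+=r+w$, and let $\bar r$ be the midpoint of $r$ and $r^+$. Integration by parts gives

$$\ell_i(r^+)-\ell_i(r)-\frac w2\big(\ell_i'(r)+\ell_i'(r^+)\big)=\int_r^{r^+}(\bar r-z)\,\ell_i''(z)\,dz.$$

The integral does not change if a constant is subtracted from $\ell_i''$. The oscillation of $\ell_i''$ on the interval is at most $|\Lambda_i(r^+)-\Lambda_i(r)|$, and $\Lambda_i$ is nondecreasing. The integral is therefore at most

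$$\tfrac18\,s(w)\big(\Lambda_i(r^+)-\Lambda_i(r)\big).$$

Apply this with $r=a_i^\top x$ and $w=a_i^\top v^+$, and average over $i$. The trapezoid rule is exact for the ridge term. Every term evaluated at $x^+$ cancels, and we obtain

$$\begin{aligned}\mathcal H(x^+,v^+)-\mathcal H(x,v)\le{}&\frac{\|v^+\|^2-\|v\|^2}{2\gamma}+\frac12\langle\nabla f(x),v^++v\rangle\\&-\frac1{8n}\sum_i\Lambda_i(a_i^\top x)\big(s(a_i^\top v^+)-s(a_i^\top v)\big).\end{aligned} \tag{7}$$

The expectation of the first line is

$$\frac{\mathbb E\|\xi\|^2}{2\gamma}-\frac\alpha{2\gamma}\langle v,\bar v+v\rangle\le\frac{\mathbb E\|\xi\|^2}{2\gamma}-\frac\alpha\gamma\|v\|^2+2h\alpha\mathcal E.$$

For the second line, note that $s'(w)=2|w|$ is $2$-Lipschitz. Since $\mathbb E\xi=0$,

$$\big|\mathbb Es(a_i^\top v^+)-s(a_i^\top v)\big|\le2|a_i^\top v|\,|a_i^\top(\bar v-v)|+\big(a_i^\top(\bar v-v)\big)^2+\mathbb E(a_i^\top\xi)^2.$$

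By Cauchy–Schwarz, $\|A\|^2/n\le L$ and (6), the average of the right side over $i$ is at most $8h^3\mathcal E+h^2\mathbb E\|\xi\|^2/\gamma$.

So the second line of (7) has expectation at most $\mathcal Vh^3\mathcal E+\mathbb E\|\xi\|^2/\gamma$. Since $\mathcal Vh^3=4\mathcal Vh^2\sqrt\kappa\,\alpha$, we have $2h\alpha+\mathcal Vh^3\le\alpha/16$. This proves (H2). ∎

## C A modified energy for nearly analytic functions

For a polynomial $P(s)=\sum_jp_js^j$ with coefficients in $\mathbb R^d$, write $\|P\|_1=\sum_j\|p_j\|$.

**Definition 2.** A $C^2$ function $f$ with $\|\nabla^2f\|\le L$ is *$(\varrho,\eta)$-nearly analytic* if the following holds. For every $x$, and every polynomial $P$ with $P(0)=0$ and $\|P\|_1\le\varrho$, there is a holomorphic matrix function $M$ on the unit disc such that $\|M\|\le L$ and

$$\|\nabla^2f(x+P(s))-M(s)\|\le\eta\qquad(-1<s<1).$$

Replacing $M(s)$ by $\frac12\big(M(s)+\overline{M(\bar s)}\big)$, we may assume that $M$ has real Taylor coefficients.

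**Proposition 2.** *If $f$ is $(\varrho,\eta)$-nearly analytic and*

$$\tau\ge C\Big(K\sqrt\kappa+\frac K\varrho\sqrt{\frac{\bar{\mathcal E}}\mu}+\frac{K\eta}\mu\Big),$$

*then a modified energy below $\bar{\mathcal E}$ exists.*

The rest of this appendix is the proof. Let $\delta\le1/64$ be a small absolute constant, fixed at the end. Implied constants do not depend on $\delta$.

Put $\tilde\eta=\eta+2^{-K}L$. Since $2^K\ge32\sqrt\kappa$, taking $C$ large ensures

$$hK\le\delta,\qquad K\sqrt{\gamma\bar{\mathcal E}}\le\delta\varrho,\qquad K\gamma\tilde\eta\le\delta\alpha. \tag{8}$$

### C.1 Short orbits

For a sequence $(e_k)$, write

$$\dot e_k=e_k-e_{k-1},\qquad\ddot e_k=\dot e_{k+1}-\dot e_k,\qquad N(e)=\max_{-K<k\le K}\|\dot e_k\|.$$

Then $\|e_k-e_0\|\le|k|N(e)$ for $|k|\le K$.

Suppose that $\|\ddot e_k\|\le h^2\|e_k\|+h\|\dot e_k\|+q$ for $|k|<K$. Sum at most $K$ second differences and use $h^2K^2+hK\le1/2$. This gives

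$$N(e)\le2\big(\|\dot e_0\|+Kh^2\|e_0\|+Kq\big),\qquad\|\ddot e_k\|\le h^2\|e_0\|+2hN(e)+q. \tag{9}$$

The *orbit* of a state $(x,v)$ is the solution $(y_k)_{k\in\mathbb Z}$ of

$$\ddot y_k=-\gamma\nabla f(y_k)-\alpha\dot y_k,\qquad y_0=x,\quad\dot y_0=v.$$

It is defined for negative $k$ because $\Delta>0$. Apply (9) to $y_k-x$ with $q=\sqrt2\,hu$. On the window $|k|\le K$ we get

$$N(y)\le4u,\qquad\gamma\|\nabla f(y_k)\|\lesssim hu,\qquad|f(y_k)-f(x)|\lesssim|k|h\mathcal E, \tag{10}$$

and also $\|\ddot y_k\|\lesssim hu$ for $|k|<K$.

### C.2 Construction

Differentiating the Lagrange interpolant on $\{-K,\dots,K\}$ at $0$ gives the operator

$$\mathsf D\phi=\sum_{j=1}^Kc_j(\phi_j-\phi_{-j}),\qquad c_j=\frac{(-1)^{j+1}}j\prod_{i=1}^j\frac{K-i+1}{K+i}.$$

It returns $\phi'(0)$ whenever $\phi$ is a polynomial of degree at most $2K$. Equivalently,

$$\mathsf D\phi=\sum_{m=1-K}^Kw_m\dot\phi_m,\qquad w_m=w_{1-m}=\sum_{j=m}^Kc_j\quad(m\ge1),$$

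and $\sum_mw_m=1$.

The $c_j$ alternate in sign, decrease in modulus, and satisfy $j|c_j|\le e^{-j^2/(2K)}$. So $|w_m|\le|c_m|$ for $m\ge1$, and

$$\sum_jj^p|c_j|+\sum_m(|m|+1)^p|w_m|\lesssim K^{p/2}\qquad(p=1,2,3). \tag{11}$$

In terms of the orbit of $(x,v)$, define

$$Q_m=\sum_{i=0}^{-m}\|\dot y_{i+m}-\dot y_i\|^2\quad(m\le0),\qquad Q_m=-\sum_{i=1-m}^{-1}\|\dot y_{i+m}-\dot y_i\|^2\quad(m\ge1),$$

and

$$\mathcal H(x,v)=\sum_mw_mf(y_{m-1})-f_*+\frac{\|v\|^2}{2\gamma}-\frac1{2\gamma}\sum_mw_mQ_m. \tag{12}$$

Only the points $y_k$ with $|k|\le K$ occur. By (10) and (11),

$$|\mathcal H-\mathcal E|\lesssim\big(K^{1/2}h+K^{3/2}h^2\big)\mathcal E\lesssim\delta\mathcal E.$$

This gives (H1) for small $\delta$.

Shifting the orbit by one step changes $Q_m$ by $\|\dot y_1-\dot y_{1-m}\|^2-\|\dot y_m-\dot y_0\|^2$. Also,

$$2\langle\ddot y_0,\dot y_m\rangle=\|\dot y_1\|^2-\|\dot y_0\|^2-\|\dot y_1-\dot y_m\|^2+\|\dot y_0-\dot y_m\|^2.$$

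Since $w_m=w_{1-m}$, the last two terms of (12) together change by $\langle\ddot y_0,\mathsf Dy\rangle/\gamma$.

Let $B(y)=f(y)-f(x)-\langle\nabla f(x),y-x\rangle$. The orbit equation now gives the exact identity

$$\mathcal H(y_1,\dot y_1)-\mathcal H(x,v)=\mathsf D(B\circ y)-\frac\alpha\gamma\langle v,\mathsf Dy\rangle.$$

By (10) and (11), $\|\mathsf Dy-v\|\lesssim K^{1/2}hu$. Therefore

$$\mathcal H(y_1,\dot y_1)-\mathcal H(x,v)\le\mathsf D(B\circ y)-\frac\alpha\gamma\|v\|^2+C\delta\alpha\mathcal E. \tag{13}$$

### C.3 Control of the discretization error

**Lemma 2.** *If $\mathcal E\le\bar{\mathcal E}$, then $|\mathsf D(B\circ y)|\lesssim\delta\alpha\mathcal E$.*

*Proof.* Let $\rho=4K$. Let $\mathcal P$ be the compact set of polynomials of degree at most $K$ with $P(0)=0$ and $\|P\|_1\le8Ku$. By (8), $8Ku\le\varrho$.

Choose $P\in\mathcal P$ to minimize $N(e)$, where $e_k=y_k-x-P(k/\rho)$. We will show that $N(e)$ is small by constructing a competitor.

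*Step 1: the gradient along $P$.* Take $M$ from Definition 2. By Cauchy's estimate, its Taylor coefficients satisfy $\|M_j\|\le L$. The coefficient of $s^j$ in $\int_0^sMP'$ is $\sum_{i\le j}\frac ijM_{j-i}p_i$, which has norm at most $L\|P\|_1$.

Let $G$ be this series truncated at degree $K-2$. Since $K\ge5$, the tail is at most $2^{-K}L\|P\|_1|s|$ for $|s|\le1/4$. Hence, for real $|s|\le1/4$,

$$\|\nabla f(x+P(s))-\nabla f(x)-G(s)\|\le\tilde\eta\,\|P\|_1|s|. \tag{14}$$

*Step 2: a competitor.* We solve

$$Y(s+1/\rho)-2Y(s)+Y(s-1/\rho)=-\gamma\big(\nabla f(x)+G(s)\big),\qquad Y(0)=Y'(0)=0,$$

for a polynomial $Y$ of degree at most $K$. The left side equals $\rho^{-2}(I+\mathcal N)Y''$, where

$$\mathcal N=2\sum_{i\ge1}\frac{(\partial_s/\rho)^{2i}}{(2i+2)!}.$$

Norm the polynomials of degree at most $K-2$ by their largest coefficient. Then $\|\partial_s/\rho\|\le1/4$, so $\|\mathcal N\|\le1/2$. The right side of the equation has coefficients of norm at most $\max\{\sqrt2\,hu,\,8Kh^2u\}\le2hu$.

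Thus $Y$ exists, and the coefficients of $Y''$ have norm at most $4\rho^2hu\le Ku$. Integrating twice gives $\|Y\|_1\le Ku$.

Set $P^+(s)=\rho\big(v+Y(-1/\rho)\big)s+Y(s)$. Then $P^+(-1/\rho)=-v$ and $\|P^+\|_1\le(4\sqrt2+2)Ku$. So $P^+\in\mathcal P$.

The error $e_k^+=y_k-x-P^+(k/\rho)$ satisfies $e_0^+=\dot e_0^+=0$ and

$$\ddot e_k^+=-\gamma\big(\nabla f(y_k)-\nabla f(x)-G(k/\rho)\big)-\alpha\dot y_k.$$

By (14), (10) and (8), for $|k|<K$,

$$\|\ddot e_k^+\|\le h^2KN(e)+2K\gamma\tilde\eta u+4\alpha u\le h^2KN(e)+5\alpha u.$$

Minimality gives $N(e)\le N(e^+)\le h^2K^2N(e)+5K\alpha u$. Hence $N(e)\le6K\alpha u$.

*Step 3: comparison with a polynomial.* Both $y_k$ and $x+P(k/\rho)$ lie within $4|k|u$ of $x$, and $\|\nabla B(y)\|\le L\|y-x\|$. Therefore

$$|B(y_k)-B(x+P(k/\rho))|\le4Luk^2N(e)\lesssim k^2Kh^2\alpha\mathcal E.$$

Let $\Pi(s)=\int_0^s\langle G,P'\rangle$. For $|s|\le1/4$ we have $\|P'(s)\|\le\|P\|_1$, so (14) gives

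$$|B(x+P(k/\rho))-\Pi(k/\rho)|\le\tilde\eta\|P\|_1^2(k/\rho)^2\lesssim k^2\gamma\tilde\eta\,\mathcal E.$$

The polynomial $\Pi$ has degree at most $2K$, and $\Pi'(0)=0$ because $G(0)=0$. So $\mathsf D$ annihilates $k\mapsto\Pi(k/\rho)$. By (11) and (8),

$$|\mathsf D(B\circ y)|\lesssim K\big(Kh^2\alpha+\gamma\tilde\eta\big)\mathcal E\lesssim\delta\alpha\mathcal E.\qquad∎$$

### C.4 Control of the sampling error

**Lemma 3.** *Let $\mathcal E(x,v)\le2\bar{\mathcal E}$, and let $\xi$ be centered with $\mathbb E\|\xi\|^2=\varsigma^2$. Then*

$$\mathbb E\,\mathcal H(x+\xi,v+\xi)-\mathcal H(x,v)\lesssim\varsigma^2/\gamma+\delta\alpha\mathcal E.$$

*Proof.* Apply Definition 2 to a straight line, and apply Schwarz's lemma to $M(s)-M(0)$. For $\|e\|<\varrho$ this gives

$$\|\nabla^2f(y+e)-\nabla^2f(y)\|\le2\eta+2L\|e\|/\varrho.$$

The same bound is trivial for $\|e\|\ge\varrho$. Integrating it, we get

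$$\|\nabla f(y+e)-\nabla f(y)-\nabla^2f(y)e\|\le2\eta\|e\|+L\|e\|^2/\varrho. \tag{15}$$

Let $y_k+e_k$ be the orbit of $(x+\xi,v+\xi)$, so that $e_0=\dot e_0=\xi$. By (9) with $q=0$,

$$\|e_k\|\lesssim(|k|+1)\|\xi\|,\qquad\|\ddot e_k\|\lesssim h\|\xi\|.$$

The mean $\bar e_k=\mathbb Ee_k$ satisfies $\bar e_0=\bar e_{-1}=0$. By (15), it satisfies the hypothesis of (9) with

$$q=C\big(K\gamma\eta\,\varsigma+K^2h^2\varsigma^2/\varrho\big).$$

Hence $\|\bar e_k\|\lesssim|k|Kq$, and the second differences of $\bar e$ have norm $\lesssim q$.

We now bound the mean change of each term in (12). The term $\|v\|^2/(2\gamma)$ changes by $\varsigma^2/(2\gamma)$. By smoothness and (10),

$$\gamma\,|\mathbb Ef(y_k+e_k)-f(y_k)|\lesssim|k|Khuq+(|k|+1)^2h^2\varsigma^2.$$

Each $Q_m$ has at most $|m|+1$ summands. Each summand is the squared norm of a sum of $|m|$ second differences. Expanding the squares shows that the mean change of $Q_m$ has modulus

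$$\lesssim(|m|+1)^3\big(huq+h^2\varsigma^2\big).$$

Summing with (11), we obtain

$$\gamma\big(\mathbb E\,\mathcal H(x+\xi,v+\xi)-\mathcal H(x,v)\big)\lesssim\varsigma^2+K^{3/2}huq.$$

By (8), $K\gamma\eta\le\alpha$ and $Ku\lesssim\varrho$. Therefore

$$K^{3/2}huq\lesssim K^{3/2}h\alpha u\varsigma+K^{5/2}h^3\varsigma^2\lesssim\varsigma^2+K^3h^2\alpha^2u^2\lesssim\varsigma^2+\delta\alpha u^2.$$

The last step uses $\alpha\le h$. Dividing by $\gamma$ proves the lemma. ∎

*End of the proof of Proposition 2.* Let $\mathcal E\le\bar{\mathcal E}$. We have $(x^+,v^+)=(y_1+\xi,\dot y_1+\xi)$. By (10), $\mathcal E(y_1,\dot y_1)\le2\mathcal E$ for small $\delta$.

Combine (13), Lemma 2, and Lemma 3 applied at $(y_1,\dot y_1)$. This gives (H2) with $C\delta$ in place of $1/16$. Now fix $\delta$ small enough. ∎

## D Proofs of the results for analytic losses

Write $A_S$ for the submatrix of $A$ with rows in $S$.

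**Lemma 4.** *Under Assumption 3, the function (1) is $\big(\frac1{2b},4\eta_A(b)\big)$-nearly analytic for every $b>0$.*

*Proof.* Let $P(0)=0$ and $\|P\|_1\le1/(2b)$. Define the set of fast samples by

$$S=\Big\{i:\sum_j|a_i^\top p_j|>1\Big\}.$$

For $i\notin S$ and complex $|s|<1$, we have $|a_i^\top P(s)|<1$. So

$$M(s)=\lambda I+\frac1n\sum_{i\notin S}\ell_i''\big(a_i^\top x+a_i^\top P(s)\big)\,a_ia_i^\top$$

is holomorphic on the disc, with norm at most $L$. For real $s$ it differs from $\nabla^2f(x+P(s))$ by at most $\|A_S\|^2/n$.

Write $2b\,p_j=\omega_j\hat p_j$, where the $\hat p_j$ are unit vectors, $\omega_j\ge0$ and $\sum_j\omega_j\le1$. The function $\varphi(r)=(r-b)_+^2$ is convex and $\varphi(0)=0$. For $i\in S$ we have $\sum_j\omega_j|a_i^\top\hat p_j|>2b$. Jensen's inequality therefore gives

$$b^2|S|\le\sum_i\varphi\Big(\sum_j\omega_j|a_i^\top\hat p_j|\Big)\le\sum_j\omega_j\sum_i\varphi\big(|a_i^\top\hat p_j|\big)\le n\eta_A(b).$$

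Hence, for every unit vector $p$,

$$\sum_{i\in S}(a_i^\top p)^2\le2b^2|S|+2n\eta_A(b)\le4n\eta_A(b).\qquad∎$$

**Proof of Theorem 3.** Combine Lemma 4 with Propositions 2 and 1. ∎

**Lemma 5.** *Under Assumption 4, with probability at least $1-1/n$, every nonempty set $S$ satisfies*

$$\|A_S\|^2\le\Gamma_{|S|},\qquad\text{where}\quad\Gamma_m=8\operatorname{tr}\Sigma+80\|\Sigma\|\,m\log(en/m).$$

*Proof.* Multiply the rows by independent random signs, which changes no $\|A_S\|$. For a unit vector $y\in\mathbb R^S$, the vector $Z=A_S^\top y$ then satisfies $\mathbb Ee^{\langle\theta,Z\rangle}\le e^{\theta^\top\Sigma\theta/2}$.

As in Hsu et al. (2012), introduce an independent standard Gaussian vector $g$. Then

$$\mathbb Ee^{\|Z\|^2/(4\|\Sigma\|)}=\mathbb Ee^{\langle g,Z\rangle/\sqrt{2\|\Sigma\|}}\le\mathbb Ee^{g^\top\Sigma g/(4\|\Sigma\|)}\le e^{\operatorname{tr}\Sigma/(2\|\Sigma\|)}.$$

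If $|S|=m$, Markov's inequality gives $\Pr(\|Z\|^2>\Gamma_m/4)\le(en/m)^{-5m}$.

The norm $\|A_S\|$ is at most twice the maximum of $\|A_S^\top y\|$ over a $\frac12$-net of the unit sphere. Such a net exists with at most $5^m\le(en/m)^{2m}$ points. There are at most $(en/m)^m$ sets of size $m$.

So the failure probability for each $m$ is at most $(en/m)^{-2m}\le(en)^{-2}$. Sum over $m\le n$. ∎

**Proof of Theorem 4.** Work on the event of Lemma 5. The cases $|S|=n$ and $|S|=1$ show that $L$ and $R$ are valid. Choose

$$m=\big\lceil\max\{\operatorname{tr}\Sigma/L,\ n/\kappa\}\big\rceil\le n,\qquad b^2=\Gamma_m/m.$$

For a unit vector $p$, fewer than $m$ indices satisfy $|a_i^\top p|>b$. Otherwise $m$ of them would form a set with $\|A_S\|^2>\Gamma_m$. Hence $\eta_A(b)\le\Gamma_m/n$.

Now $\log(en/m)\le K$ and $80\|\Sigma\|\le L$. Also $80\|\Sigma\|m\le81\operatorname{tr}\Sigma+n\mu$. It follows that

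$$b^2\lesssim KL,\qquad\frac{\eta_A(b)}\mu\lesssim K\Big(\frac{\operatorname{tr}\Sigma}{n\mu}+1\Big)\le K(\bar\kappa+1).$$

Insert these bounds into Theorem 3, and use $K^2\lesssim K^{3/2}\sqrt\kappa$. ∎

**Proof of Remark 1.** Lemma 1 holds with $\|\nabla\ell_i\|$ in place of $|\ell_i'|$. Propositions 1 and 2 use no other feature of the model.

In Lemma 4, replace $|a_i^\top p|$ by $\|Ua_i\|$, where $U$ is a matrix direction. If $\|U\|_F=1$, the singular value decomposition writes $\|Ua_i\|^2$ as a convex combination of numbers $(a_i^\top p)^2$, with unit vectors $p$ and weights that do not depend on $i$. The function $r\mapsto\varphi(\sqrt r)$ is convex. So $\sum_i\varphi(\|Ua_i\|)\le n\eta_A(b)$, and the rest of the proof is unchanged.

The softmax Hessian is $\operatorname{diag}(\pi)-\pi\pi^\top$, where $\pi_j=e^{z_j}/\sum_ke^{z_k}$. If $\|\operatorname{Im}z\|<1$, then $\sum_j|\pi_j|\le1/\cos1<2$. Its norm is therefore at most $6$. ∎

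**Proof of Corollary 1.** Take the constant in $\tau$ so large that Theorem 4 applies and the term $C\sigma^2/(\mu\tau)$ in (5) is at most $\epsilon/100$. Then $\mathbb E[\mathcal E_t\mathbf 1_{\vartheta>t}]\le\epsilon/40$.

Since $\epsilon t/\tau\le33$, we also have $\Pr(\vartheta\le t)\le0.04$. By Markov's inequality, $\Pr(\mathcal E_t>\epsilon)\le0.025+0.04<0.1$. ∎

## E Proof of Theorem 2

Since $\tau\ge1$, we may assume $\kappa\ge256$. Suppose that $\tau\le c\min\{\kappa^{3/4},R\sqrt\kappa\}$ for a small constant $c$. We construct a problem in $\mathcal C(\kappa,R)$ with a periodic orbit of energy at most $1$ that avoids the minimizer. This contradicts the hypothesis.

### E.1 Constraints on the parameters

Consider the problem with the two samples $\pm(1/\sqrt2,0)$. Its minimizer is $0$, where the Hessian has eigenvalues $\lambda$ and $\lambda+1/8$.

Scale the initial pair toward $0$. The assumed bound passes to the linearized recursion. Hence, for both eigenvalues $\omega$, the roots of

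$$\chi_\omega(z)=z^2-(1+\Delta-\gamma\omega)z+\Delta$$

have modulus at most $e^{-1/(2\tau)}\le1-1/(3\tau)$.

From $\chi_{\lambda+1/8}(-1)>0$ we get $\gamma<32$. The roots $z_1,z_2$ of $\chi_\lambda$ satisfy

$$|1-z_1||1-z_2|=\gamma\lambda,\qquad|1-z_j|\ge\frac1{3\tau},\qquad1-\Delta=1-z_1z_2\le|1-z_1|+|1-z_2|.$$

It follows that

$$\frac1{\sqrt\gamma}\le\frac{3\tau}{\sqrt\kappa},\qquad\frac{1-\Delta}\gamma\le\frac{6\tau}\kappa.$$

Let $m$ be the least even integer with $m\ge20/\sqrt\gamma$, and put $\theta=2\pi/m$. Then $4\le m\le32/\sqrt\gamma$. For small $c$, the last display gives

$$3m\le R,\qquad\frac{m(1-\Delta)}\gamma\le\frac{576\,\tau^2}{\kappa^{3/2}}\le\frac1{480\pi}. \tag{16}$$

### E.2 The data

Identify $\mathbb R^2$ with $\mathbb C$. The *rosette* of $z\in\mathbb C$ consists of the $m$ samples $ze^{ik\theta}$, $0\le k<m$. These sum to zero, and $\ell'(r)=\frac12(\tanh(r/2)-1)$. So the sum of their losses has gradient

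$$\frac12\sum_k\tanh\Big(\frac{\langle ze^{ik\theta},x\rangle}2\Big)ze^{ik\theta}.$$

Take one rosette of $3me^{i\phi}$ and $180m^2-1$ copies of the rosette of a real number $r\in[0,1]$. The parameters $\phi$ and $r$ are chosen below.

Then $n=180m^3$ and $\|A\|^2/n\le\frac12+\frac1{40}$. By (16), the problem lies in $\mathcal C(\kappa,R)$. Its minimizer is $0$, and $\nabla f(e^{i\theta}x)=e^{i\theta}\nabla f(x)$.

By this symmetry, $x_t=e^{it\theta}$ solves (2) if and only if

$$\nabla f(1)=\frac{(1+\Delta)(1-\cos\theta)}\gamma-i\,\frac{(1-\Delta)\sin\theta}\gamma. \tag{17}$$

### E.3 The imaginary part

The rosettes of $r$ contribute nothing to $\operatorname{Im}\nabla f(1)$, by the symmetry $k\mapsto-k$. Hence

$$\operatorname{Im}\nabla f(1)=\frac{T(\phi)}{120m^2},\qquad T(\phi)=\sum_{k=0}^{m-1}\tanh\Big(\frac{3m\cos(\phi+k\theta)}2\Big)\sin(\phi+k\theta).$$

The function $T$ is continuous and odd. Put $\psi_k=\theta/4+k\theta$. Pairing antipodal samples gives

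$$T\Big(\frac\pi2-\frac\theta4\Big)=2\sum_{k=0}^{m/2-1}\tanh\Big(\frac{3m\sin\psi_k}2\Big)\cos\psi_k.$$

Without the factors $\tanh$, the sum equals $\sin(\theta/4)/\sin(\theta/2)\ge1/2$.

The distances from the $\psi_k$ to $\{0,\pi\}$ are distinct numbers $j\theta/4$ with $j$ odd, and then $\sin\psi_k\ge j/m$. Since $1-\tanh(z/2)\le2e^{-z}$, restoring the factors changes the sum by at most

$$2\sum_{j\text{ odd}}e^{-3j}\le\frac1{10}.$$

So $T$ takes every value in $[-\frac12,\frac12]$. By (16),

$$120m^2\,\frac{(1-\Delta)\sin\theta}{\gamma}\le\frac12.$$

We can therefore choose $\phi$ so that the imaginary parts in (17) agree.

### E.4 The real part

We have $8/m^2\le1-\cos\theta\le\theta^2/2$. By the choice of $m$, the real part required in (17) lies in $[\frac1{128},\frac1{10}]$.

The large rosette contributes a number in $[0,\frac1{120m}]$ to $\operatorname{Re}\nabla f(1)$. So at $r=0$,

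$$\operatorname{Re}\nabla f(1)\le\lambda+\frac1{480}<\frac1{128}.$$

At $r=1$, use $z\tanh(z/2)\ge z^2\tanh(1/2)$ for $|z|\le1$. The small rosettes then contribute at least

$$\Big(1-\frac1{180m^2}\Big)\frac{\tanh(1/2)}4>\frac1{10}.$$

By continuity, some $r\in[0,1]$ satisfies (17).

The resulting orbit has $\mathcal E_0\le\frac12+\frac{\theta^2}{2\gamma}\le1$. It also has $f(x_t)-f_*\ge\lambda/2$ for every $t$, which is the required contradiction. ∎
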